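\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathbf{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sPsh}{\mathbf{sSet}^{\U^{\mathrm{op}}}}
\newcommand{\ee}{{\updownarrow}}
\newcommand{\st}{{\bigstar}}
\newcommand{\fc}[1]{\langle #1\rangle}
\DeclareMathOperator{\nb}{nb}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

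\title{Euler chains and the homotopy theory of Segal modular operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hackney, Robertson, and Yau that Segal modular operads are the fibrant objects of a model structure on simplicial presheaves over the graphical category $\U$.
The proof records an embedded graph by the formal sum of its vertices minus its internal edges.
Graphical maps then become homomorphisms of free abelian groups, and graph substitution is no longer needed.
The generalized Reedy structure on $\U$ and the factorization into active maps and embeddings follow quickly.
\end{abstract}

\maketitle

Modular operads \cite{GK} are algebraic structures whose operations can be composed along any connected graph.
To describe a version in which the compositions are defined only up to coherent homotopy, Hackney, Robertson, and Yau introduced a category $\U$ of connected graphs with loose ends \cite{HRY}.
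A \emph{Segal modular operad} is a Reedy fibrant simplicial presheaf on $\U$ which is contractible at the edge and whose value at each graph is recovered, up to homotopy, from its values at the vertices (Definition~\ref{def segal}).
The purpose of this paper is to give a simpler proof of their main result \cite[Theorems A and 3.8]{HRY}.

\begin{thmx}\label{thm A}
There is a cofibrantly generated model structure on $\sPsh$ in which an object is fibrant exactly when it is a Segal modular operad.
\end{thmx}

Most of the work behind this theorem is combinatorial: one has to show that $\U$ is a category and that it is generalized Reedy.
A morphism of $\U$ sends each vertex to a graph embedded in the target, and in \cite{HRY} morphisms are composed by substituting such graphs into one another.
This is delicate for two reasons.
An embedding may identify two loose ends, and a vertex may be sent to a bare edge, which has no vertices at all.

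Inclusion--exclusion deals with both.
Let $C(G)$ be the free abelian group on the vertices and edges of $G$.
To a graph with at least one vertex that is embedded in $G$, assign its \emph{Euler chain}
\[
\sum(\text{vertices})-\sum(\text{internal edges})\in C(G),
\]
and to a bare edge assign that edge.
We call these chains \emph{pieces}.
Gluing two pieces $P$ and $Q$ along an edge $e$ gives $P+Q-e$, even if one of them is a bare edge, and the set of loose ends of a piece is computed by a linear operator $\eth$.

\begin{thmx}\label{thm B}
A graphical map $G\to G'$ amounts to an involutive function on arcs together with a homomorphism $C(G)\to C(G')$ which commutes with $\eth$ and takes edges to edges, pieces to pieces, and distinct vertices to pieces with no common vertex.
Graphical maps are composed by composing these functions.
\end{thmx}

This is proved in Section~\ref{sec graphs} by an induction that removes one edge at a time.
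In Section~\ref{sec factorization} we obtain the Reedy structure from a count of the terms in one chain and the universal property of erasing one bivalent vertex.
We also recover the orthogonal factorization system of \cite{HRY}.
Section~\ref{sec presheaves} completes the proof of Theorem~\ref{thm A}.
No result of \cite{HRY} is assumed.
Beyond the basics of model categories we use two general theorems, stated in Section~\ref{sec presheaves}: the existence of generalized Reedy model structures and of left Bousfield localizations.

\subsection*{Related work}
The category $\U$, its Reedy structure, and the localization used at the end all come from \cite{HRY}, which builds on the graphs of Joyal and Kock \cite{JK} and on the approach to Segal conditions in \cite{Rezk,CM}.
The new ingredient is the linear description of $\U$.
It replaces the construction of graph substitution by coequalizers and the analysis of when boundaries determine embeddings \cite[\S\S1.2--1.3]{HRY}, as well as the arguments along paths of collapsed vertices \cite[2.8--2.13]{HRY}.
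Associativity, which is there inherited from the category of \cite{JK}, becomes automatic.

The closest later work is that of Hackney \cite{Hackney}.
He describes a graphical map by a function on arcs and a function on all embeddings, the latter preserving suitably defined unions, so that composition is again composition of functions.
His comparison theorem takes $\U$ and its factorization system from \cite{HRY} as input.
Theorem~\ref{thm B} can be read as a linear form of his description, with a direct proof.
Burkin \cite{Burkin} gives Reedy structures on twisted arrow categories of operads, but observes that $\U$ is not such a category.

The idea of presenting a category of shapes by chain maps is due to Steiner, who applied it to Joyal's category $\Theta$ and to opetopes \cite{Steiner1,Steiner2}; our complexes are different, and we use none of his results.
Splitting off codegeneracies one at a time is the familiar method for the simplicial and dendroidal categories \cite{MW}.
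Codegeneracies in $\U$ appear in \cite[Remark 2.6]{HRY} and in \cite{Strumila}.
We do not revisit the nerve theorem, which is proved in \cite{HRY2}, or the variants of $\U$ in \cite[\S\S4--5]{HRY}.

\section{Graphs, chains, and the category \texorpdfstring{$\U$}{U}}\label{sec graphs}

We begin with the graphs of \cite{JK} and the embeddings of \cite{HRY}.

\begin{definition}[Graphs]
A \emph{graph} $G$ consists of a finite set $V$ of \emph{vertices}, a finite set $A$ of \emph{arcs} with a free involution $i$, a subset $D\subseteq A$ of \emph{darts}, and a function $t\colon D\to V$.
\begin{itemize}
\item A dart $x$ is \emph{at} the vertex $tx$, and $\nb(v)=t^{-1}(v)$.
\item An \emph{edge} is an orbit $[a]=\{a,ia\}$. It is \emph{internal} if both of its arcs are darts. We write $E$ and $E_i$ for the sets of edges and of internal edges.
\item The \emph{boundary} of $G$ is $\eth G=A\setminus D$.
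\end{itemize}
The \emph{exceptional edge} $\ee$ has no vertices and two arcs $\sharp,\flat$; we write $G=\ee$ for any graph isomorphic to it.
A graph is \emph{connected} if it is $\ee$, or if $V\neq\varnothing$, every edge contains a dart, and the multigraph $(V,E_i)$ is connected.
\end{definition}

All graphs from now on are connected.
Their underlying sets are taken in a fixed infinite set, so that the categories below are small.

\begin{definition}[Embeddings]
An \emph{embedding} $f\colon H\to G$ is an involutive function on arcs together with an injective function on vertices, such that $f$ maps $\nb(v)$ bijectively onto $\nb(fv)$ for every vertex $v$ of $H$.
Two embeddings into $G$ are \emph{equivalent} if they differ by an isomorphism of their domains.
The set of equivalence classes is $\Emb(G)$.
\end{definition}

\subsection{Embeddings as chains}
Throughout, we identify a subset of a basis of a free abelian group with the sum of its elements.

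\begin{definition}[Chains and pieces]
Let $C(G)=\ZZ V\oplus\ZZ E$.
The \emph{vertex part} $\varsigma\colon C(G)\to\ZZ V$ is the projection, and the \emph{boundary} $\eth\colon C(G)\to\ZZ A$ is the homomorphism with
\[
\eth v=\sum_{x\in\nb(v)}ix,\qquad \eth[a]=a+ia.
\]
A \emph{proper piece} of $G$ is a chain $S-T$, where $\varnothing\neq S\subseteq V$, the set $T\subseteq E_i$ consists of edges with both ends in $S$, and the multigraph $(S,T)$ is connected.
A \emph{piece} is a proper piece or a single edge.
The piece $\fc G$ is $V-E_i$ if $G\neq\ee$, and is the unique edge if $G=\ee$.
\end{definition}

Call a dart $x$ \emph{loose} for the proper piece $S-T$ if $tx\in S$ and $[x]\notin T$.
Then
\begin{equation}\label{eq loose}
\eth(S-T)=\{ix\mid x\text{ is loose for }S-T\}.
\end{equation}
Thus the boundary of a piece is always a set of arcs, and $\eth\fc G=\eth G$.
An embedding $f$ acts on chains by $v\mapsto fv$ and $[a]\mapsto[fa]$.

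\begin{lemma}\label{lem embeddings}
Sending $f\colon H\to G$ to $f\fc H$ is a bijection from $\Emb(G)$ to the set of pieces of $G$.
The vertex part of $f\fc H$ is the set $f(V(H))$, and its boundary is the set $f(\eth H)$.
\end{lemma}
\begin{proof}
Classes of embeddings of $\ee$ correspond to edges of $G$.
Given a proper piece $S-T$, form the graph with vertices $S$ and darts $t^{-1}(S)$ in which the edges of $T$ are kept and each loose dart $x$ is paired with a new boundary arc.
Sending this new arc to $ix$ defines the \emph{standard embedding} of $S-T$.
Its Euler chain is $S-T$, and its boundary maps bijectively onto \eqref{eq loose}.

Now let $f\colon H\to G$ be any embedding with $H\neq\ee$.
It is injective on vertices, hence on darts, hence on internal edges.
So $f\fc H$ is a proper piece $S-T$, and $f$ identifies the vertices, darts, and internal edges of $H$ with $S$, $t^{-1}(S)$, and $T$.
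Each remaining dart of $H$ is paired with a boundary arc, and every boundary arc arises once in this way.
Therefore $f$ is equivalent to the standard embedding of $S-T$.
\end{proof}

The standard embedding of a vertex $v$ is written $\iota_v\colon\st_v\to G$, and $\st_v$ is the \emph{star} of $v$.

\begin{lemma}\label{lem whole}
If $P$ is a piece of $G$ with $\eth P\subseteq\eth G$, then $P=\fc G$.
\end{lemma}
\begin{proof}
If $P$ is an edge, then it contains no dart, so $G=\ee$.
If $P=S-T$, then by \eqref{eq loose} every internal edge with an end in $S$ belongs to $T$.
Since $G$ is connected, $S=V$ and $T=E_i$.
\end{proof}

The next lemma says that pieces are generated from vertices and edges by the two operations of a modular operad, composition and contraction.

\begin{lemma}[Gluing]\label{lem gluing}
Let $P$ and $Q$ be pieces of $G$ and let $a$ be an arc.
\begin{enumerate}[label=\textup{(\alph*)}]
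\item If $P$ and $Q$ have no common vertex, $a\in\eth P$, and $ia\in\eth Q$, then $P+Q-[a]$ is a piece.
\item If $P$ is proper and $a,ia\in\eth P$, then $P-[a]$ is a piece.
\item Every proper piece other than a vertex arises as in \textup{(a)} or \textup{(b)} from proper pieces with fewer edges.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), if $P$ is an edge then $P=[a]$ and the result is $Q$, and symmetrically for $Q$.
Otherwise \eqref{eq loose} shows that $[a]$ joins a vertex of $P$ to a vertex of $Q$ and occurs in neither, and adding it produces a connected multigraph.
In (b), $[a]$ joins two vertices of $P$, possibly equal, and does not occur in $P$.
For (c), remove an edge from $T$: the multigraph that remains has two components or one.
\end{proof}

\subsection{Graphical maps as homomorphisms}
We now identify $\Emb(G)$ with the set of pieces of $G$.
With this identification, \cite[Definition 1.31]{HRY} reads as follows.

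\begin{definition}[Graphical maps]\label{def map}
A \emph{graphical map} $\varphi\colon G\to G'$ is a pair consisting of an involutive function $\varphi_0\colon A\to A'$ and a function $\varphi_1\colon V\to\Emb(G')$, such that
\begin{enumerate}[label=(\roman*)]
\item the pieces $\varphi_1(v)$, for $v\in V$, have pairwise disjoint vertex sets;
\item for each $v$, the function $x\mapsto\varphi_0(ix)$ is a bijection $\nb(v)\to\eth\varphi_1(v)$; and
\item if $\eth G=\varnothing$, then some $\varphi_1(v)$ is not an edge.
\end{enumerate}
\end{definition}

Any pair $(\varphi_0,\varphi_1)$ gives homomorphisms $\ZZ A\to\ZZ A'$ and $C(G)\to C(G')$, the second by $v\mapsto\varphi_1(v)$ and $[a]\mapsto[\varphi_0a]$.
We denote both by $\varphi$.
Because the boundary of a piece has no repeated arcs, condition (ii) says precisely that
\[
\eth\varphi=\varphi\eth.
\]
Because edges go to edges, $\varsigma(\varphi P)=\sum_{v\in\varsigma P}\varsigma(\varphi v)$ for any piece $P$.
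Hence (i) says that $\varphi P$ and $\varphi Q$ have no common vertex whenever the pieces $P$ and $Q$ have none.
It remains to interpret (iii).

\begin{example}
Let $G$ have one vertex $v$ and one edge $e$, which is a loop.
Its pieces are $e$, $v$, and $\fc G=v-e$.
Sending $v$ and $e$ to the edge of $\ee$ is compatible with (i) and (ii), but violates (iii).
The induced homomorphism sends $\fc G$ to $0$, which is not a piece.
\end{example}

\begin{theorem}\label{thm pieces}
Suppose $(\varphi_0,\varphi_1)$ satisfies \textup{(i)} and \textup{(ii)}.
Then it satisfies \textup{(iii)} if and only if $\varphi$ takes pieces to pieces.
\end{theorem}
\begin{proof}
Suppose $\varphi$ preserves pieces and $\eth G=\varnothing$.
The piece $\varphi\fc G$ has empty boundary, so it is not an edge.
It therefore contains a vertex, and so does some $\varphi(v)$.

Conversely, assume (iii).
Edges and vertices go to pieces.
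For any other piece $R$ we use Lemma~\ref{lem gluing}(c) and induction on the number of edges.
Note that $a\in\eth P$ implies that $\varphi a$ occurs in $\varphi\eth P=\eth\varphi P$.

If $R=P+Q-[a]$, then $\varphi R=\varphi P+\varphi Q-[\varphi a]$ is a piece by Lemma~\ref{lem gluing}(a).
If $R=P-[a]$, then $\varphi R=\varphi P-[\varphi a]$ is a piece by Lemma~\ref{lem gluing}(b), unless $\varphi P$ is an edge.
In that case $\varphi\eth P$ has two terms, so $\eth P=a+ia$ and $\eth R=0$.
By Lemma~\ref{lem whole}, $R=\fc G$.
Thus $\eth G$ is empty and $P$ contains every vertex of $G$.
Since $\varphi P$ contains no vertex, every $\varphi(v)$ is an edge, contrary to (iii).
\end{proof}

We have now characterized graphical maps as in Theorem~\ref{thm B}.
The properties in this characterization hold for identities and are closed under composition of functions, which gives the following.

\begin{corollary}
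Connected graphs and graphical maps form a category $\U$, with
$(\psi\varphi)_0=\psi_0\varphi_0$ and $(\psi\varphi)_1(v)=\psi(\varphi_1(v))$. \qed
\end{corollary}

By (i) and (ii), the embeddings are exactly the graphical maps that send vertices to vertices.

\begin{remark}[Comparison with graph substitution]
This is the composition of \cite[Definition 1.44]{HRY}.
There one represents $\varphi_1(v)$ by an embedding $h\colon H\to G'$, substitutes the domain of $\psi_1(hw)$ into each vertex $w$ of $H$, and takes the resulting embedding into the target of $\psi$.
Graph substitution forms the disjoint union of the inserted vertex sets and retains the boundary of $H$ \cite[Chapter 5]{YJ}.
So this embedding has vertex part $\sum_w\varsigma\psi(hw)$ and boundary $\psi(\eth\varphi_1(v))$, as does $\psi(\varphi_1(v))$.
A chain is determined by its vertex part and its boundary, since $\eth$ is injective on $\ZZ E$.
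The two composites therefore agree, which finishes the proof of Theorem~\ref{thm B}.
We will not need substitution again.
\end{remark}

\section{Factorizations in \texorpdfstring{$\U$}{U}}\label{sec factorization}

We first construct the Reedy structure, using the descriptions of its two classes that are easiest to work with.
We then factor maps through embeddings, and deduce that these classes are the ones defined in \cite{HRY}.

\subsection{The Reedy structure}
Recall from \cite[Definition 1.1]{BM} that a \emph{dualizable generalized Reedy structure} on a small category $\mathbf R$ is given by wide subcategories $\mathbf R^+$ and $\mathbf R^-$ and an $\mathbb N$-valued degree on objects, subject to these axioms.
\begin{enumerate}[label=(R\arabic*)]
\item Isomorphisms preserve degree, other maps in $\mathbf R^+$ raise it, and other maps in $\mathbf R^-$ lower it.
\item The maps in $\mathbf R^+\cap\mathbf R^-$ are the isomorphisms.
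\item Every map is $\delta\sigma$ with $\sigma\in\mathbf R^-$ and $\delta\in\mathbf R^+$, uniquely up to isomorphism.
\item An isomorphism $\theta$ is an identity if $\theta\sigma=\sigma$ for some $\sigma\in\mathbf R^-$, or if $\delta\theta=\delta$ for some $\delta\in\mathbf R^+$.
\end{enumerate}

\begin{definition}
The \emph{degree} of $G$ is $\deg G=|V|+|E_i|$.
A graphical map $\varphi$ \emph{collapses} the vertex $v$ if $\varphi(v)$ is an edge.
Let $\U^+$ be the class of maps that collapse no vertex.
\end{definition}

A map in $\U^+$ takes proper pieces to proper pieces.
So if $\delta\in\U^+$, then $\delta\alpha$ and $\alpha$ collapse the same vertices; in particular $\U^+$ is a subcategory.
It contains the embeddings.
It also contains the isomorphisms of $\U$, since a vertex collapsed by $\alpha$ is collapsed by every $\beta\alpha$.

Suppose that $\varphi\colon G\to G'$ is in $\U^+$ and $G\neq\ee$, and write $\varphi(v)=S_v-T_v$.
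By (ii) and \eqref{eq loose}, $\varphi$ maps $\nb(v)$ bijectively onto the loose darts of $S_v-T_v$.
Moreover,
\begin{equation}\label{eq image}
\varphi\fc G=\sum_{v\in V}S_v-\Bigl(\sum_{v\in V}T_v+\sum_{e\in E_i}\varphi(e)\Bigr).
\end{equation}
This is a proper piece by Theorem~\ref{thm pieces}, so the vertices and edges listed on the right are all distinct, and the edges are internal.

\begin{lemma}\label{lem plus}
Let $\varphi\colon G\to G'$ be in $\U^+$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\deg G\leq\deg G'$, with equality only if $\varphi$ is an isomorphism of graphs.
In particular, the isomorphisms of $\U$ preserve degree and are isomorphisms of graphs.
\item If $\theta$ is an automorphism of $G$ with $\varphi\theta=\varphi$, then $\theta$ is the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
If $G=\ee$, then $\varphi$ is injective on arcs, and both claims are clear because $\ee$ is the only graph of degree zero.
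Otherwise, counting terms in \eqref{eq image} gives
\[
\deg G'\geq\sum_{v\in V}\bigl(|S_v|+|T_v|\bigr)+|E_i|\geq\deg G.
\]
If equality holds, then every $\varphi(v)$ is a vertex and $\varphi\fc G=\fc{G'}$.
So $\varphi$ is an embedding, equivalent to the identity by Lemma~\ref{lem embeddings}.
In (b), $\theta$ fixes each vertex because the pieces $\varphi(v)$ are distinct.
It fixes each dart because $\varphi$ is injective on $\nb(v)$, and therefore it fixes each arc.
\end{proof}

\begin{construction}[Codegeneracies]
Call a vertex $v$ \emph{removable} if $\nb(v)=\{x,y\}$ with $y\notin\{x,ix\}$.
Let $G/v$ be the graph obtained by deleting $v$, $x$, and $y$, and pairing $ix$ with $iy$ to form a new edge.
We have erased $v$ and fused its two edges, so $G/v$ is connected, has the same boundary as $G$, and has smaller degree.

The \emph{codegeneracy} $\sigma_v\colon G\to G/v$ sends $v$ to the new edge, $x$ to $iy$, and $y$ to $ix$, and fixes all other vertices and arcs.
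It is involutive on arcs and satisfies (i) and (ii).
For (iii), if $v$ is the only vertex then $ix\in\eth G$.
Every arc and every vertex of $G/v$ is its own image, so $\sigma_v$ is an epimorphism.
We let $\U^-$ be the subcategory generated by the codegeneracies and the isomorphisms.
\end{construction}

\begin{lemma}\label{lem minus}
If $\varphi\colon G\to G'$ collapses $v$, then $v$ is removable and $\varphi$ factors uniquely through $\sigma_v$.
In particular, $\varphi$ is not injective on arcs.
\end{lemma}
\begin{proof}
By (ii), $\nb(v)$ has two elements $x,y$, and $\varphi(ix)$ and $\varphi(iy)$ are the two arcs of the edge $\varphi(v)$.
Thus $\varphi(x)=\varphi(iy)$ and $\varphi(y)=\varphi(ix)$.
If $y=ix$, then the piece $v-[x]$ is sent to $0$, contradicting Theorem~\ref{thm pieces}.
So $v$ is removable.

Let $\varphi'$ be the restriction of $\varphi$ to the arcs and vertices of $G/v$.
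The two equations show that $\varphi'$ is involutive and that $\varphi'\sigma_v=\varphi$ on arcs and on chains.
Conditions (i) and (iii) pass from $\varphi$ to $\varphi'$.
For a vertex $w\neq v$ we have $\eth\varphi'w=\eth\varphi w=\varphi'\sigma_v\eth w=\varphi'\eth\sigma_vw$, which is (ii).
Uniqueness holds because $\sigma_v$ is an epimorphism.
\end{proof}

\begin{theorem}\label{thm reedy}
The data $(\U^+,\U^-,\deg)$ form a dualizable generalized Reedy structure on $\U$.
Moreover, every commutative square
\[
\begin{tikzcd}
\bullet\rar{\alpha}\dar[swap]{\sigma}&\bullet\dar{\delta}\\
\bullet\rar[swap]{\beta}\arrow[ur,dashed,"\gamma" description]&\bullet
\end{tikzcd}
\]
with $\sigma\in\U^-$ and $\delta\in\U^+$ has a unique filler $\gamma$.
\end{theorem}
\begin{proof}
The maps $\sigma$ with this unique lifting property include the isomorphisms and are closed under composition, so we may take $\sigma=\sigma_v$.
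Then $\delta\alpha=\beta\sigma_v$ collapses $v$, hence so does $\alpha$.
Lemma~\ref{lem minus} gives a unique $\gamma$ with $\gamma\sigma_v=\alpha$, and $\delta\gamma=\beta$ since $\sigma_v$ is an epimorphism.

Unique lifting implies (R2) and the uniqueness in (R3).
For existence in (R3), apply Lemma~\ref{lem minus} repeatedly until no vertex is collapsed.
Axioms (R1) and (R4) follow from Lemma~\ref{lem plus} and the fact that codegeneracies are epimorphisms which lower degree.
\end{proof}

\subsection{Active maps}
A graphical map $\varphi\colon G\to G'$ is \emph{active} if it restricts to a bijection $\eth G\to\eth G'$.
Since $\eth\varphi=\varphi\eth$, Lemma~\ref{lem whole} shows that $\varphi$ is active if and only if $\varphi\fc G=\fc{G'}$.
Every map in $\U^-$ is active and surjective on arcs.

\begin{theorem}\label{thm active}
Every graphical map $\varphi\colon G\to G'$ factors as an active map $\alpha$ followed by an embedding $f$, uniquely up to unique isomorphism.
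The map $\alpha$ is injective on arcs if and only if $\varphi\in\U^+$.
\end{theorem}
\begin{proof}
In any such factorization, $f$ represents the piece $\varphi\fc G$.
This determines $f$ up to an isomorphism, which is unique by Lemma~\ref{lem plus}(b).
So fix $f\colon K\to G'$ representing $\varphi\fc G$.
We must show that there is exactly one active $\alpha$ with $f\alpha=\varphi$.

Write $\varphi=\delta\sigma$ as in (R3).
By Theorem~\ref{thm reedy}, the lifts of $\varphi$ through $f$ correspond bijectively to the lifts of $\delta$.
Since $\sigma$ is active, we may replace $\varphi$ by $\delta$ and assume $\varphi\in\U^+$.
If $G=\ee$, then $K=\ee$ and the unique lift is an isomorphism.

Otherwise, take $f$ to be the standard embedding of \eqref{eq image}.
A lift $\alpha$ lies in $\U^+$, so it takes vertices to proper pieces and darts to darts.
As $f$ is an inclusion on vertices, darts, and internal edges, we are forced to set
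\[
\alpha(v)=S_v-T_v,\qquad\alpha(x)=\varphi(x),\qquad\alpha(ix)=i_K\varphi(x)\qquad(v\in V,\ x\in D),
\]
where $i_K$ is the involution of $K$.
These formulas are consistent because the edges $\varphi(e)$, for $e\in E_i$, are internal in $K$.
They satisfy (ii) because $S_v-T_v$ has the same loose darts in $K$ as in $G'$, and (i) and (iii) are clear.
Thus $\alpha$ is a lift, and $\alpha\fc G=\fc K$ by \eqref{eq image}.

This $\alpha$ maps darts injectively to darts and $\eth G$ bijectively to $\eth K$, so it is injective on arcs.
On the other hand, if the original map $\varphi$ collapses a vertex, then so does its active factor, which is then not injective on arcs by Lemma~\ref{lem minus}.
\end{proof}

\begin{corollary}
The Reedy structure of Theorem~\ref{thm reedy} is that of \cite[Definition 2.18]{HRY}.
That is, $\U^+$ consists of the maps whose active factor is injective on arcs, and $\U^-$ consists of the active maps which are surjective on arcs.
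\end{corollary}
\begin{proof}
Only one inclusion remains.
If $\varphi=\delta\sigma$ is active and surjective on arcs, then so is $\delta$.
Write $\delta(v)=S_v-T_v$.
If the source of $\delta$ has a vertex, then each of its edges is sent to an edge containing a loose dart of some $S_w-T_w$, and such an edge lies in no $T_v$.
By surjectivity every $T_v$ is empty.
In all cases, then, $\delta$ is an active embedding, hence an isomorphism by Lemma~\ref{lem embeddings}.
\end{proof}

\section{Simplicial presheaves and the Segal condition}\label{sec presheaves}

Write $\U[G]$ for the representable presheaf at $G$, and regard presheaves of sets as discrete simplicial presheaves.
With $\map$ denoting the simplicial mapping space, we have $\map(\U[G],X)=X_G$.
Set
\[
\partial\U[G]=\colim_{H\to G}\U[H],
\]
where the colimit is over the full subcategory of $\U/G$ on the non-invertible maps in $\U^+$.
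The \emph{matching object} of $X$ at $G$ is $M_GX=\map(\partial\U[G],X)$.

Here are the two general results that we need.
The first is stated for $\U$, to which it applies by Theorem~\ref{thm reedy}.

\begin{theorem}[{Berger--Moerdijk \cite[Theorem 1.6, Proposition 5.7]{BM}}]\label{thm BM}
The category $\sPsh$ has a model structure, the \emph{Reedy model structure}, with levelwise weak equivalences.
A map $X\to Y$ is a fibration \textup{(}respectively, an acyclic fibration\textup{)} if and only if each relative matching map $X_G\to M_GX\times_{M_GY}Y_G$ is a Kan fibration \textup{(}respectively, an acyclic Kan fibration\textup{)}.
\end{theorem}

\begin{theorem}[{Smith; see \cite[Theorem 4.7]{Barwick}}]\label{thm Smith}
Let $\mathcal M$ be a left proper combinatorial model category and $\mathcal S$ a set of maps.
The left Bousfield localization of $\mathcal M$ at $\mathcal S$ exists, and is left proper and combinatorial.
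Its fibrant objects are the fibrant objects $X$ of $\mathcal M$ for which the homotopy function complex $\map^h(-,X)$ takes each map in $\mathcal S$ to a weak equivalence.
\end{theorem}

\subsection{Cells}
The two results in this subsection are standard consequences of the Reedy axioms (compare \cite[\S6]{BM} and \cite[\S7]{HRYcyc}).
We include their short proofs.

\begin{lemma}\label{lem cells}
The map $\partial\U[G]\to\U[G]$ is injective, and the complement of its image consists of the maps in $\U^-$.
The presheaf $\U[G]$ is built from $\varnothing$ by attaching cells $\partial\U[H]\to\U[H]$.
\end{lemma}
\begin{proof}
An element of $\partial\U[G]$ is represented by a composable pair $(\delta,\psi)$ with $\delta\in\U^+$ not invertible.
Factoring $\psi$ and absorbing its $\U^+$-part into $\delta$, we may assume $\psi\in\U^-$.
By (R3) the pair is then determined up to isomorphism by $\delta\psi$.
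This proves the first statement.

Let $F_n\subseteq\U[G]$ consist of the maps whose factorization (R3) passes through a graph of degree at most $n$.
Choose one representative $\delta\colon H\to G$ from each isomorphism class over $G$ of maps in $\U^+$ with $\deg H=n$.
By (R3) and (R4), each element of $F_n\setminus F_{n-1}$ is $\delta\sigma$ for a unique representative $\delta$ and a unique $\sigma\in\U^-$.
So $F_n$ is obtained from $F_{n-1}$ by attaching one cell for each $\delta$.
Finally, $F_{-1}=\varnothing$ and $F_{\deg G}=\U[G]$.
\end{proof}

\begin{proposition}\label{prop reedy model}
The Reedy model structure on $\sPsh$ is combinatorial, simplicial, and left proper.
Each $\partial\U[G]\to\U[G]$ is a cofibration, and each $\U[G]$ is cofibrant.
\end{proposition}
\begin{proof}
Let $j$ be a map of simplicial sets.
A map of presheaves lifts against the pushout-product of $\partial\U[G]\to\U[G]$ with $j$ exactly when its relative matching map at $G$ lifts against $j$.
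By Theorem~\ref{thm BM}, we therefore get generating cofibrations by letting $j$ range over the maps $\partial\Delta^n\to\Delta^n$, and generating acyclic cofibrations by letting it range over the horn inclusions.
Presheaf categories are locally presentable, so the model structure is combinatorial.
It is simplicial because the pushout-product is associative and simplicial sets form a simplicial model category.

By Lemma~\ref{lem cells} the generating cofibrations, and hence all cofibrations, are monomorphisms.
Left properness can thus be checked levelwise, where it holds.
For the last sentence, take $n=0$ and apply Lemma~\ref{lem cells}.
\end{proof}

\subsection{Segal cores}
Let $\tau$ be the nontrivial automorphism of $\ee$.
For a dart $x$ of $G$, let $j_x\colon\ee\to\st_{tx}$ be the embedding that sends $\sharp$ to $x$.

\begin{definition}[{\cite[\S3.1]{HRY}}]
If $G\neq\ee$, its \emph{Segal core} is the coequalizer
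\[
\coprod_{e\in E_i}\U[\ee]\rightrightarrows\coprod_{v\in V}\U[\st_v]\longrightarrow\Sc[G]
\]
which identifies $j_x$ with $j_{ix}\tau$ for each internal edge $\{x,ix\}$.
The embeddings $\iota_v$ induce a map $\Sc[G]\to\U[G]$.
For $G=\ee$, this map is taken to be the identity of $\U[\ee]$.
\end{definition}

\begin{proposition}\label{prop core}
Every Segal core is Reedy cofibrant.
\end{proposition}
\begin{proof}
A star has degree one, so the non-invertible maps of $\U^+$ into $\st_v$ are the maps from $\ee$.
Each of these is uniquely isomorphic to exactly one $j_x$ with $x\in\nb(v)$.
Hence $\partial\U[\st_v]=\coprod_{x\in\nb(v)}\U[\ee]$.
Choose an arc in each edge of $G$, and consider the pushout
\[
\begin{tikzcd}
\coprod\limits_{x\in D}\U[\ee]\rar{(j_x)}\dar&\coprod\limits_{v\in V}\U[\st_v]\dar\\
\coprod\limits_{e\in E}\U[\ee]\rar&Z
\end{tikzcd}
\]
whose left map sends the summand $x$ to the summand $[x]$, by the identity if $x$ was chosen and by $\tau$ if not.
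An edge with one dart imposes no relation on the stars, an edge with two darts identifies $j_x$ with $j_{ix}\tau$, and an edge with no darts occurs only for $G=\ee$.
So $Z=\Sc[G]$.
By Proposition~\ref{prop reedy model}, the top map is a cofibration and the lower left corner is cofibrant.
\end{proof}

\subsection{The model structure}

\begin{definition}[{\cite[Definition 3.6]{HRY}}]\label{def segal}
An object $X\in\sPsh$ is a \emph{Segal modular operad} if it is Reedy fibrant, the space $X_\ee$ is weakly contractible, and the Segal map
\[
X_G=\map(\U[G],X)\longrightarrow\map(\Sc[G],X)
\]
is a weak equivalence for every graph $G$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm A}]
By Proposition~\ref{prop reedy model} and Theorem~\ref{thm Smith}, we may localize the Reedy model structure at the set
\[
\mathcal S=\{\Sc[G]\to\U[G]\mid G\in\U\}\cup\{\varnothing\to\U[\ee]\}.
\]
The result is left proper and combinatorial, and in particular cofibrantly generated.
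The sources and targets of the maps in $\mathcal S$ are Reedy cofibrant by Propositions~\ref{prop reedy model} and~\ref{prop core}.
Since the Reedy model structure is simplicial, for Reedy fibrant $X$ we may compute $\map^h(-,X)$ on these maps as $\map(-,X)$.
The fibrant objects of the localization are therefore the Reedy fibrant $X$ for which all the Segal maps, together with $X_\ee\to\map(\varnothing,X)=\Delta^0$, are weak equivalences.
These are exactly the Segal modular operads.
\end{proof}

\end{document}
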